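\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\et}{\quad\text{and}\quad}
\newcommand{\homega}{\hat{\omega}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ua}{\mathbf{a}}
\newcommand{\ue}{\mathbf{e}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\uv}{\mathbf{v}}
\newcommand{\uw}{\mathbf{w}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uz}{\mathbf{z}}
\newcommand{\ueta}{\boldsymbol{\eta}}
\newcommand{\uxi}{\boldsymbol{\xi}}
\newcommand{\Zli}{Z^{\mathrm{li}}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

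\begin{document}

\title[Approximation by rational subspaces on quadrics]
{Uniform approximation by rational subspaces\\ to real points of a quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11J13; Secondary 11E12, 11H06}
\keywords{Heights of subspaces, intermediate exponents, quadrics,
spectrum, uniform approximation.}

\begin{abstract}
Let $Z$ be a quadric of $\bP^n(\bR)$ defined over $\bQ$, with $n\ge 3$.
For each $k=1,\dots,n-1$, we determine all values taken by the uniform
exponent of approximation by rational $k$-planes at the points of $Z$
with linearly independent coordinates over $\bQ$. For approximation by
lines on a quadric of Witt index at most $1$, such as the unit sphere,
these values form the interval $[2/(n-1),2]$. In all other cases they
form the interval $[(k+1)/(n-k),\infty]$. The endpoint $2$ is sharp in
a strong sense. None of these points admits uniform approximation by
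lines of order $X^{-2}$, but uncountably many do once $X^{-2}$ is
multiplied by a function tending to infinity, however slowly.
\end{abstract}

\maketitle

\section{Introduction}

A point $\xi$ of $\bP^n(\bR)$ may be approximated by rational points,
by rational hyperplanes or, as in Schmidt's paper \cite{S1967}, by
rational linear subvarieties of any dimension $k$ between these two
extremes. Following Laurent \cite{L2009}, one obtains in this way $n$
uniform exponents $\homega_0(\xi),\dots,\homega_{n-1}(\xi)$, whose
definition is recalled in Section \ref{sec:results}. As long as $\xi$
is unrestricted, parametric geometry of numbers \cite{R2015} turns
their study into a combinatorial problem. No such reduction is
available when $\xi$ is required to lie on a given algebraic variety,
and optimal results are then rare. For instance, on the cubic curve
$y=x^3$, the lower and upper bounds given in \cite{M2026} for the
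supremum of $\homega_0$ are $0.5485\ldots$ and $0.7038\ldots$.
The purpose of this paper is to find all the values of
$\homega_1,\dots,\homega_{n-1}$ on quadrics of dimension at least two.

Let $q$ be a non-zero quadratic form on $\bQ^{n+1}$, and let $Z$ be its
set of zeros in $\bP^n(\bR)$. The \emph{Witt index} $m$ of $q$ is the
largest number of mutually orthogonal hyperbolic planes in $\bQ^{n+1}$.
We write $\Zli$ for the set of points of $Z$ which lie in no rational
hyperplane, and we always assume that it is not empty. The
\emph{spectrum} of $\homega_k$ on $Z$ is the set of its values on $\Zli$.

For $n=2$, Roy \cite{R2013} proved that the largest value of
$\homega_0$ on $\Zli$ is $1/\gamma$, where $\gamma$ is the golden
ratio. By Jarn\'{\i}k's identity \cite{J1938}, that of $\homega_1$ is
therefore $\gamma^2=2.618\ldots$. For $n\ge 3$, the largest value is
known for points and for hyperplanes. After upper bounds of Kleinbock
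and Moshchevitin \cite{KM2019}, Po\"els and Roy \cite{PR2021} showed
that the maximum of $\homega_0$ is $1$ if $m\ge 2$ and is $1/\rho_n$ if
$m\le 1$, where $\rho_n\in(1,2)$ satisfies
$\rho_n^n=\rho_n^{n-1}+\cdots+\rho_n+1$. At the other end, a general
theorem of Kleinbock, Moshchevitin and Weiss \cite{KMW2021} provides
points of $\Zli$ with $\homega_{n-1}=\infty$. The following result
deals with all the dimensions in between, and gives the whole spectrum.

\begin{theorem}
\label{intro:thm}
Let $n\ge 3$ and $1\le k\le n-1$ be integers. With the above notation,
the spectrum of $\homega_k$ on $Z$ is
\[
 \{\homega_k(\xi)\,;\,\xi\in\Zli\}
 =\begin{cases}
   \Big[\dfrac{2}{n-1},\,2\Big] &\text{if $k=1$ and $m\le 1$,}\\[12pt]
   \Big[\dfrac{k+1}{n-k},\,\infty\Big] &\text{otherwise.}
  \end{cases}
\]
\end{theorem}

The first case is the main one. It includes the unit sphere of $\bR^n$
and the paraboloid $t_n=t_1^2+\cdots+t_{n-1}^2$. There, the theorem of
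Po\"els and Roy combined with transference (Lemma \ref{est:down} below)
gives $\homega_1\le 2/(\rho_n-1)$. This bound is $2.38\ldots$ for
$n=3$, and it exceeds $2$ for every $n$. So the optimal exponent for
lines, unlike the one for points, is the same in all dimensions
$n\ge 3$. Another difference is that it is attained at uncountably many
points, whereas only countably many points of $\Zli$ have
$\homega_0=1/\rho_n$ by \cite[Theorem 1.1]{PR2021}. We do not consider
here the spectrum of $\homega_0$, nor the case of conics.

The next section contains a more precise statement, in which the powers
of $X$ are replaced by general functions.

\section{Main result and notation}
\label{sec:results}

We use the standard Euclidean norm on $\bR^{n+1}$ and on its exterior
powers. A subspace $V$ of $\bR^{n+1}$ is \emph{rational} if it is
spanned by integer points. A rational $k$-plane of $\bP^n(\bR)$
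corresponds to a rational subspace of dimension $k+1$. From now on, the
word dimension refers to vector spaces.

Let $\xi\in\bP^n(\bR)$, and let $\uxi\in\bR^{n+1}$ be a representative
of $\xi$ of norm $1$. For a non-zero rational subspace $V$, we choose a
basis $\ux_1,\dots,\ux_j$ of $V\cap\bZ^{n+1}$ and put
\[
 H(V)=\norm{\ux_1\wedge\cdots\wedge\ux_j}
 \et
 D_\xi(V)=\norm{\ux_1\wedge\cdots\wedge\ux_j\wedge\uxi}.
\]
Thus $D_\xi(V)=H(V)\dist(\uxi,V)$. The \emph{height} $H(V)$ is at least
$1$, and only finitely many rational subspaces have height below a
given bound. For a single vector $\ux$, we write
$D_\xi(\ux)=\norm{\ux\wedge\uxi}$. For $0\le k\le n-1$ and $X\ge 1$, let
\[
 \cD_k(\xi;X)=\min\{D_\xi(V)\,;\ V \text{ rational},\
   \dim V=k+1,\ H(V)\le X\}.
\]
Then $\homega_k(\xi)$ is the supremum of the real numbers $\omega$ for
which $\cD_k(\xi;X)\le X^{-\omega}$ holds for all sufficiently large
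$X$. We also set
\[
 \delta_k=\frac{k+1}{n-k}.
\]

\begin{theorem}
\label{results:thm}
Let $n\ge 3$ and $1\le k\le n-1$. Let $Z\subset\bP^n(\bR)$ be defined by
a quadratic form on $\bQ^{n+1}$ of Witt index $m$, and suppose that
$\Zli\neq\emptyset$.
\begin{itemize}
\item[(i)] If $m\le 1$, then every $\xi\in\Zli$ satisfies
\[
 \limsup_{X\to\infty}X^2\,\cD_1(\xi;X)=\infty.
\]
\item[(ii)] The smallest value of $\homega_k$ on $\Zli$ is $\delta_k$.
\smallskip
\item[(iii)] Let $\varphi\colon[1,\infty)\to(0,\infty)$ be a
non-increasing function such that, for some $\omega>\delta_k$, we have
$\varphi(X)\le X^{-\omega}$ for all large $X$. If $k=1$ and $m\le 1$,
assume also that $\lim_{X\to\infty}X^2\varphi(X)=\infty$. Then there
are uncountably many $\xi\in\Zli$ such that $\cD_k(\xi;X)<\varphi(X)$
for all large $X$ and
\[
 \limsup_{X\to\infty}\frac{\cD_k(\xi;X)}{\varphi(X)}=1.
\]
\end{itemize}
\end{theorem}

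This implies Theorem \ref{intro:thm}. Indeed, Parts (i) and (ii) show
that the spectrum lies in the stated interval and contains its left
endpoint. An interior point $\omega$ is obtained from Part (iii) with
$\varphi(X)=X^{-\omega}$. The right endpoint is obtained with
$\varphi(X)=X^{-2}\log(3X)$ in the first case, and with
$\varphi(X)=e^{-X}$ in the second.

Section \ref{sec:est} gathers the estimates that we need. Part (i) is
proved in Section \ref{sec:upper}, by applying to lines the method of
minimal points of Davenport and Schmidt \cite{DS1969}. If it failed,
two consecutive best approximating lines would meet in a point and span
a plane. The value of $q$ at that point bounds the height of the plane
from above, while each change of plane bounds it from below, and the
two constraints turn out to be incompatible. Section \ref{sec:param}
provides a local parametrization of $Z$ and the proof of Part (ii).

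Part (iii) is proved in Section \ref{sec:construction}. There we move
along curves of $Z$ contained in rational subspaces. This is
Khintchine's method \cite{K1926}, in the form developed for manifolds
in \cite{KMW2021,KMWW}. To reach a prescribed value of the limit
superior, we add a continuity argument of the kind used by Agin and
Weiss \cite{AW} for the Dirichlet spectrum.

Throughout, we multiply $q$ by a positive integer so that it takes
integer values on $\bZ^{n+1}$. We extend it to $\bR^{n+1}$ and put
$b(\ux,\uy)=q(\ux+\uy)-q(\ux)-q(\uy)$. We denote by $K$ the kernel of
the bilinear form $b$, which is a rational subspace. By Witt's
decomposition theorem, a rational subspace on which $q$ vanishes
identically has dimension at most $m+\dim K$. Since $\Zli$ is not
empty, $q$ is not a product of two rational linear forms. In
particular, we have $\dim K\le n-1$.

\section{Preliminary estimates}
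\label{sec:est}

The results of this section are essentially known, and we include their
short proofs. The first inequality in Part (ii) of the next lemma is a
case of Schmidt's inequality for heights \cite[Chapter I, Lemma 8A]{S1991}.

\begin{lemma}
\label{est:heights}
Let $U$ and $V$ be non-zero rational subspaces, and let
$\xi\in\bP^n(\bR)$.
\begin{itemize}
\item[(i)] If $U\cap V=\{0\}$, then
$H(U+V)\le H(U)D_\xi(V)+H(V)D_\xi(U)$.
\item[(ii)] If $W=U\cap V$ is non-zero and has codimension $1$ in both
$U$ and $V$, then
\begin{align*}
 H(U+V)H(W)&\le H(U)H(V),\\
 H(U+V)D_\xi(W)&\le H(U)D_\xi(V)+H(V)D_\xi(U).
\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\uu$ and $\uv$ be the exterior products of bases of
$U\cap\bZ^{n+1}$ and of $V\cap\bZ^{n+1}$. Let $\uu'$ and $\uv'$ be the
products of the orthogonal projections of these bases on $\uxi^\perp$.
Then $\norm{\uu'}=D_\xi(U)$ and $\norm{\uv'}=D_\xi(V)$. Moreover, we
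have an orthogonal decomposition $\uu=\uxi\wedge\ua+\uu'$ for some
$\ua$, and $\uxi\wedge\uv=\uxi\wedge\uv'$. Thus
\[
 \uu\wedge\uv=(\uxi\wedge\ua)\wedge\uv'+\uu'\wedge\uv.
\]
The left hand side has norm at least $H(U+V)$. As $\uv'$ and $\uv$ are
decomposable, the right hand side has norm at most
$H(U)D_\xi(V)+D_\xi(U)H(V)$.

(ii) Complete a basis of $W\cap\bZ^{n+1}$ by a point $\ux$ to a basis
of $U\cap\bZ^{n+1}$, and by a point $\uy$ to a basis of
$V\cap\bZ^{n+1}$. Let $\ux',\uy',\uxi'$ be the orthogonal projections
of $\ux,\uy,\uxi$ on $W^\perp$, and put $h=H(W)$. We have
\[
 H(U)=h\norm{\ux'},\quad D_\xi(U)=h\norm{\ux'\wedge\uxi'},\quad
 D_\xi(W)=h\norm{\uxi'},
\]
with similar formulas for $V$, and $H(U+V)\le h\norm{\ux'\wedge\uy'}$.
The first inequality follows from
$\norm{\ux'\wedge\uy'}\le\norm{\ux'}\,\norm{\uy'}$. The second follows
from
\[
 \norm{\ux'\wedge\uy'}\,\norm{\uxi'}
 \le\norm{\ux'}\,\norm{\uy'\wedge\uxi'}+\norm{\uy'}\,\norm{\ux'\wedge\uxi'},
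\]
which is the triangle inequality for the sine of the angle between two
lines.
\end{proof}

We will use Dirichlet's theorem inside a fixed rational subspace.

\begin{lemma}
\label{est:dirichlet}
Let $U$ be a rational subspace of dimension $e+1$, and let $0\le k<e$.
There is a constant $c>0$, depending only on $U$, such that
\[
 \cD_k(\xi;X)\le cX^{-(k+1)/(e-k)}
\]
whenever $\uxi\in U$ and $X\ge 1$. In particular, we have
$\homega_k(\xi)\ge\delta_k$ for all $\xi\in\bP^n(\bR)$.
\end{lemma}

\begin{proof}
For $T\ge 1$, the volume of the convex body
\[
 \cC=\{\ux\in U\,;\,|\ux\cdot\uxi|\le T^e,\ D_\xi(\ux)\le T^{-1}\}
\]
depends only on $e$. By Minkowski's second theorem, the product of its
successive minima $\lambda_0\le\cdots\le\lambda_e$ with respect to
$U\cap\bZ^{n+1}$ is bounded above in terms of $U$. Hence so is
$\lambda_0\cdots\lambda_k$. Let $V$ be spanned by linearly independent
integer points $\ux_j\in\lambda_j\cC$ with $0\le j\le k$. Decomposing
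each $\ux_j$ along $\bR\uxi$ and $\uxi^\perp$, we get
\[
 H(V)\le c_1T^{e-k}\et D_\xi(V)\le c_1T^{-k-1}
\]
with $c_1=c_1(U)$. If $X\ge c_1$, we choose $T$ so that
$c_1T^{e-k}=X$. Otherwise, we use the trivial bound
$\cD_k(\xi;X)\le 1$.
\end{proof}

The next lemma is a uniform version of the going-down inequalities of
Schmidt and Laurent \cite{L2009,S1967}.

\begin{lemma}
\label{est:down}
If $\homega_k(\xi)>\omega>0$, then
$\homega_0(\xi)\ge\omega/(k\omega+k+1)$. In particular,
$\homega_k(\xi)>\delta_k$ implies that $\homega_0(\xi)>1/n$.
\end{lemma}

\begin{proof}
For each large $X$, choose a rational subspace $V$ of dimension $k+1$
with $H(V)\le X$ and $D_\xi(V)\le X^{-\omega}$. Let $g$ be the linear
map which fixes $\uxi^\perp$ pointwise and multiplies $\uxi$ by
$X^{-1-\omega}$. The lattice $g(V\cap\bZ^{n+1})$ has covolume at most
\[
 X^{-1-\omega}H(V)+D_\xi(V)\le 2X^{-\omega}.
\]
So Minkowski's first theorem provides a non-zero integer point $\ux$
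with $\norm{g(\ux)}\ll X^{-\omega/(k+1)}$. It satisfies
\[
 \norm{\ux}\ll X^{(k\omega+k+1)/(k+1)}
 \et D_\xi(\ux)\ll X^{-\omega/(k+1)},
\]
and the first assertion follows. For the second, note that
$\omega/(k\omega+k+1)$ is strictly increasing in $\omega$ and equals
$1/n$ at $\omega=\delta_k$.
\end{proof}

We end with two estimates involving $q$, both taken from Po\"els and
Roy \cite[Lemma 6.1 and Corollary 9.2]{PR2021}. The proof of the second
one uses their auxiliary point.

\begin{lemma}
\label{est:q}
The following hold with implied constants depending only on $q$.
\begin{itemize}
\item[(i)] If $\xi\in Z$ and $\ux\in\bR^{n+1}$, then
$|q(\ux)|\ll\norm{\ux}D_\xi(\ux)$.
\item[(ii)] Let $L$ be a rational subspace of dimension $2$ on which
$q$ does not vanish identically, and let $\ux$ be a primitive integer
point of $L$ with $q(\ux)=0$. Then $\norm{\ux}\ll H(L)^2$.
\end{itemize}
\end{lemma}

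\begin{proof}
(i) Write $\ux=t\uxi+\ux'$ with $\ux'\cdot\uxi=0$. Then
$q(\ux)=tb(\uxi,\ux')+q(\ux')$, where $|t|\le\norm{\ux}$ and
$\norm{\ux'}=D_\xi(\ux)\le\norm{\ux}$.

(ii) Complete $\ux$ to a basis $\ux,\uy$ of $L\cap\bZ^{n+1}$. The
integers $b(\ux,\uy)$ and $q(\uy)$ are not both zero, so
\[
 \uz=b(\ux,\uy)\uy-q(\uy)\ux
\]
is a non-zero integer point. Write $\uy=t\ux+\uy'$ with
$\uy'\cdot\ux=0$, so that $\norm{\uy'}=H(L)/\norm{\ux}$. Since
$q(\ux)=0$, we have $b(\ux,\uy)=b(\ux,\uy')$ and
$q(\uy)=tb(\ux,\uy')+q(\uy')$. Hence
$\uz=b(\ux,\uy')\uy'-q(\uy')\ux$, and so
\[
 1\le\norm{\uz}\ll\norm{\ux}\,\norm{\uy'}^2=H(L)^2/\norm{\ux}.
 \qedhere
\]
\end{proof}

\section{Approximation by lines in Witt index at most $1$}
\label{sec:upper}

In this section we prove Theorem \ref{results:thm} (i), in the
following slightly stronger form. Its hypotheses hold at every point of
$\Zli$, because $n\ge 3$ and $\dim K\le n-1$.

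\begin{proposition}
\label{upper:prop}
Suppose that $m\le 1$. Let $\xi\in Z$. Suppose that $\uxi$ lies in no
rational subspace of dimension $3$, and in no subspace $K+\bR\ux$ with
$\ux\in\bZ^{n+1}$. Then $X^2\cD_1(\xi;X)$ is unbounded.
\end{proposition}

\begin{proof}
Assume on the contrary that $\cD_1(\xi;X)\le CX^{-2}$ for all $X\ge 1$.
We write $D$ for $D_\xi$. All implied constants below depend only on
$C$ and $q$.

The function $X\mapsto\cD_1(\xi;X)$ is a positive non-increasing step
function which tends to $0$. Let $H_1<H_2<\cdots$ be its points of
discontinuity. For each $i\ge 1$, there is a rational subspace $L_i$ of
dimension $2$ with $H(L_i)=H_i$, such that $\cD_1(\xi;X)=D(L_i)$ for
$H_i\le X<H_{i+1}$. Then $H_i$ tends to infinity, and
\begin{equation}
\label{upper:eq:L}
 D(L_{i+1})<D(L_i)\le CH_{i+1}^{-2}.
\end{equation}

\medskip
\noindent\emph{Step 1: Consecutive lines meet.}
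By \eqref{upper:eq:L}, we have
\[
 H_iD(L_{i+1})+H_{i+1}D(L_i)\le 2CH_{i+1}^{-1}.
\]
This is less than $1$ for large $i$, and then
$L_i\cap L_{i+1}\neq\{0\}$ by Lemma \ref{est:heights} (i). We consider
only such indices from now on. Since $L_i\neq L_{i+1}$, we may write
\[
 L_i\cap L_{i+1}=\bR\ux_i,\qquad P_i=L_i+L_{i+1},\qquad p_i=H(P_i),
\]
where $\ux_i$ is a primitive integer point and $P_i$ has dimension $3$.
Lemma \ref{est:heights} (ii) gives
\begin{equation}
\label{upper:eq:x}
 \norm{\ux_i}\le\frac{H_iH_{i+1}}{p_i}
 \et
 D(\ux_i)\ll\frac{1}{p_iH_{i+1}}.
\end{equation}
Put $W_i=K+\bR\ux_i$. The distances from $\uxi$ to $P_i$ and to $W_i$
are positive by hypothesis. They are at most $D(\ux_i)$, which tends to
$0$. So each of the sequences $(P_i)$ and $(W_i)$ takes any given value
only finitely many times. In particular, we have $\ux_i\notin K$ for
large $i$, and
\begin{equation}
\label{upper:eq:pinf}
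 \lim_{i\to\infty}p_i=\infty.
\end{equation}

\medskip
\noindent\emph{Step 2: We have $q(\ux_i)\neq 0$ for all large $i$.}
Divide the indices into maximal intervals on which $W_i$ is constant.
These intervals are finite. If $q(\ux_i)=0$, then $q$ vanishes on $W_i$
and so $q(\ux_j)=0$ for each $j$ in the same interval as $i$.
Therefore, if the claim is false, there are arbitrarily large $i$ with
\[
 q(\ux_i)=0\et W_{i-1}\neq W_i.
\]
For such $i$, the points $\ux_{i-1}$ and $\ux_i$ are linearly
independent modulo $K$, and they span $L_i$. Thus $K+L_i$ has dimension
$2+\dim K>m+\dim K$, and so $q$ does not vanish identically on $L_i$.
By Lemma \ref{est:q} (ii), it follows that $\norm{\ux_i}\ll H_i^2$.

Moreover, $\ux_i$ does not belong to $L_{i-1}$, because
$L_{i-1}\cap L_i=\bR\ux_{i-1}$. Hence
$P_{i-1}=L_{i-1}\oplus\bR\ux_i$. Lemma \ref{est:heights} (i), together
with \eqref{upper:eq:L} and \eqref{upper:eq:x}, now yields
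\[
 p_{i-1}\le H_{i-1}D(\ux_i)+\norm{\ux_i}D(L_{i-1})
 \ll\frac{H_{i-1}}{H_{i+1}}+H_i^2H_i^{-2}\ll 1.
\]
This contradicts \eqref{upper:eq:pinf}, and proves the claim.

\medskip
\noindent\emph{Step 3: An upper bound for $p_i$.}
For large $i$, the number $q(\ux_i)$ is a non-zero integer. So
Lemma \ref{est:q} (i) and \eqref{upper:eq:x} give
\[
 1\le|q(\ux_i)|\ll\norm{\ux_i}D(\ux_i)\ll H_i/p_i^2,
\]
that is
\begin{equation}
\label{upper:eq:pup}
 p_i\ll H_i^{1/2}.
\end{equation}

\medskip
\noindent\emph{Step 4: A lower bound, and the conclusion.}
Let $j$ be a large index, and let $i>j$ be the smallest index with
$P_i\neq P_j$, which exists by Step 1. Then $P_{i-1}=P_j$, and the
distinct subspaces $P_{i-1}$ and $P_i$ intersect in $L_i$. By
Lemma \ref{est:heights} (ii) and \eqref{upper:eq:pup}, we obtain
\[
 H_i\le p_{i-1}p_i\ll p_jH_i^{1/2}.
\]
Using \eqref{upper:eq:pup} once more, we deduce that
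\[
 H_j<H_{j+1}\le H_i\ll p_j^2\ll H_j.
\]
Thus $H_j\asymp H_{j+1}\asymp p_j^2$ for all large $j$, and
\eqref{upper:eq:x} becomes
\[
 \norm{\ux_j}\ll H_j^{3/2}\et D(\ux_j)\ll H_j^{-3/2}.
\]
Finally, there are arbitrarily large $j$ with $W_{j-1}\neq W_j$. For
these we have $L_j=\bR\ux_{j-1}\oplus\bR\ux_j$. As
$H_{j-1}\asymp H_j$, Lemma \ref{est:heights} (i) gives
\[
 H_j\le\norm{\ux_{j-1}}D(\ux_j)+\norm{\ux_j}D(\ux_{j-1})\ll 1,
\]
which is impossible.
\end{proof}

When $K=\{0\}$, the second hypothesis on $\uxi$ follows from the first,
and we obtain the following criterion. On the unit sphere, its
conclusion means that $\xi$ lies on a circle defined over $\bQ$.

\begin{cor}
\label{upper:cor}
Suppose that $q$ is non-degenerate of Witt index at most $1$. If a
point $\xi\in Z$ satisfies $\cD_1(\xi;X)\ll X^{-2}$ for all $X\ge 1$,
then it lies in a rational $2$-plane of $\bP^n(\bR)$.
\end{cor}

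\section{A local parametrization}
\label{sec:param}

From now on, the Witt index is arbitrary. Put $d=n-1$. A \emph{box} is
a product of $d$ bounded intervals of positive length. A \emph{grid
segment} is a compact segment of $\bR^d$ along which one coordinate
varies while the other $d-1$ are constant and rational.

\begin{lemma}
\label{param:lemma1}
There exist a basis $\uv_0,\dots,\uv_n$ of $\bQ^{n+1}$, an open box
$B\subset\bR^d$ and a continuous function $f\colon B\to\bR$ such that,
for each $t=(t_1,\dots,t_d)\in B$, the class $\theta(t)$ of
\[
 \uv_0+t_1\uv_1+\cdots+t_d\uv_d+f(t)\uv_n
\]
belongs to $Z$, and such that the following properties hold.
\begin{itemize}
\item[(i)] The image under $\theta$ of each grid segment of $B$ lies in
a rational $2$-plane. If $m\ge 2$, it even lies in a rational line.
\item[(ii)] If $t_1,\dots,t_d$ are algebraic, then so is $f(t)$.
\end{itemize}
\end{lemma}

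\begin{proof}
Suppose first that $m\le 1$. Let $\ueta$ represent a point of $\Zli$.
Since $\ueta\notin K$, there exists $\uv_n\in\bQ^{n+1}$ with
$b(\ueta,\uv_n)\neq 0$. Complete it to a basis $\uv_0,\dots,\uv_n$ of
$\bQ^{n+1}$. No coordinate of $\ueta$ in this basis vanishes, so we may
assume that the coefficient of $\uv_0$ is $1$. The implicit function
theorem then provides $B$ and $f$, such that $f(t)$ is a simple root of
the polynomial
\[
 T\longmapsto q(\uv_0+t_1\uv_1+\cdots+t_d\uv_d+T\uv_n).
\]
This gives (ii). Along a grid segment on which $t_i$ varies, the
representative of $\theta(t)$ stays in the span of the three rational
points $\uv_0+\sum_{j\neq i}t_j\uv_j$, $\uv_i$ and $\uv_n$. This gives
(i).

Suppose now that $m\ge 2$. Choose zeros $\uv_0,\uv_n\in\bQ^{n+1}$ of
$q$ with $b(\uv_0,\uv_n)=1$, and let $E\subset\bQ^{n+1}$ be their
orthogonal complement for $b$. Then $E$ has dimension $d$ and contains
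zeros $\ue,\ue'$ of $q$ with $b(\ue,\ue')=1$. For each $\uw\in E$ which
is $b$-orthogonal to $\ue$ and $\ue'$, the point $\uw+\ue-q(\uw)\ue'$
is a zero of $q$. So $E$ has a basis $\uv_1,\dots,\uv_d$ consisting of
zeros of $q$. We take for $B$ any open box, and put
\[
 f(t)=-q(t_1\uv_1+\cdots+t_d\uv_d).
\]
Then $\theta(t)\in Z$. Moreover, $f$ is a polynomial with rational
coefficients, of degree at most $1$ in each variable. Both (i) and (ii)
follow.
\end{proof}

We fix such a map $\theta\colon B\to Z$ for the rest of the paper. It
is continuous and injective.

\begin{lemma}
\label{param:lemma2}
Let $t\in B$. If no non-zero polynomial of $\bQ[T_1,\dots,T_d]$ of
degree at most $2$ vanishes at $t$, then $\theta(t)\in\Zli$.
\end{lemma}

\begin{proof}
Otherwise $f(t)=\ell(t)$ for some $\ell\in\bQ[T_1,\dots,T_d]$ of degree
at most $1$. The polynomial
\[
 q\big(\uv_0+T_1\uv_1+\cdots+T_d\uv_d+\ell(T_1,\dots,T_d)\uv_n\big)
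\]
then vanishes at $t$, so it is zero. Thus $q$ vanishes on a rational
hyperplane, and is a product of two rational linear forms. This is
excluded since $\Zli\neq\emptyset$.
\end{proof}

Together with Lemma \ref{est:dirichlet}, the next statement proves
Theorem \ref{results:thm} (ii).

\begin{proposition}
\label{param:prop}
The points $t\in B$ for which $\theta(t)\in\Zli$ and
$\homega_k(\theta(t))=\delta_k$ for all $k$ form a dense subset of $B$.
\end{proposition}

\begin{proof}
Let $\alpha$ be a real algebraic number of degree greater than
$2\cdot 3^d$. The monomials of degree at most $2$ in
$\alpha^3,\alpha^9,\dots,\alpha^{3^d}$ are powers of $\alpha$ with
distinct exponents, all at most $2\cdot 3^d$. So they are linearly
independent over $\bQ$. It follows that Lemma \ref{param:lemma2}
applies to each point $t$ of the dense subset
\[
 B\cap\big((\alpha^3,\alpha^9,\dots,\alpha^{3^d})+\bQ^d\big)
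\]
of $B$. For such $t$, the point $\xi=\theta(t)$ has algebraic
coordinates which are linearly independent over $\bQ$. Schmidt's
theorem \cite{S1970} then asserts that, for each $\epsilon>0$, only
finitely many non-zero integer points $\ux$ satisfy
$D_\xi(\ux)\le\norm{\ux}^{-1/n-\epsilon}$. Hence
$\homega_0(\xi)\le 1/n$, and Lemmas \ref{est:dirichlet} and
\ref{est:down} give $\homega_k(\xi)=\delta_k$.
\end{proof}

\section{Construction of points with a given order of approximation}
\label{sec:construction}

It remains to prove Theorem \ref{results:thm} (iii). Let $k$ and
$\varphi$ be as in that statement. For $t\in B$ and $X,Y\ge 1$, we put
\[
 R(t,X)=\frac{\cD_k(\theta(t);X)}{\varphi(X)}
 \et
 M_Y(t)=\sup_{X\ge Y}R(t,X).
\]

\begin{lemma}
\label{construction:lemma}
These functions have the following properties.
\begin{itemize}
\item[(i)] For each $Y\ge 1$, the functions $R(\,\cdot\,,X)$ with
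$1\le X\le Y$ are equicontinuous at every point of $B$.
\item[(ii)] As $X\to\infty$, the function $R(\,\cdot\,,X)$ tends to $0$
uniformly on each grid segment of $B$.
\item[(iii)] For each $Y\ge 1$, the restriction of $M_Y$ to any grid
segment of $B$ is finite and continuous.
\item[(iv)] For each $Y\ge 1$, the points $t\in B\cap\bQ^d$ with
$M_Y(t)>1$ are dense in $B$.
\end{itemize}
\end{lemma}

\begin{proof}
If $H(V)\le Y$, then $D_\xi(V)$ is a Lipschitz function of $\uxi$ with
constant $Y$. So the same is true of $\cD_k(\xi;X)$ for $X\le Y$. Since
$\varphi(X)\ge\varphi(Y)>0$ for these $X$, we obtain (i).

Let $S$ be a grid segment of $B$. If $k\ge 2$ or $m\ge 2$, then
Lemma \ref{param:lemma1} shows that $\theta(S)$ lies in a rational
$k$-plane, and so $R(\,\cdot\,,X)$ vanishes on $S$ for large $X$. If
$k=1$ and $m\le 1$, then $\theta(S)$ lies in a rational $2$-plane, and
Lemma \ref{est:dirichlet} with $e=2$ gives
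\[
 R(t,X)\le\frac{c}{X^2\varphi(X)}\qquad(t\in S,\ X\ge 1),
\]
where $c$ depends only on $S$. This tends to $0$ by hypothesis, which
proves (ii).

By (i), the function $\sup_{Y\le X\le Y'}R(\,\cdot\,,X)$ is finite and
continuous for each $Y'\ge Y$. By (ii), it converges to $M_Y$ uniformly
on $S$ as $Y'\to\infty$. This proves (iii).

Finally, by Proposition \ref{param:prop}, each non-empty open subset of
$B$ contains a point $t$ with $\homega_k(\theta(t))=\delta_k$. Since
$\varphi(X)\le X^{-\omega}$ for large $X$, with $\omega>\delta_k$,
there exists $X\ge Y$ such that $R(t,X)>1$. By (i), this inequality
persists at all rational points close enough to $t$, and (iv) follows.
\end{proof}

\begin{proposition}
\label{construction:prop}
Let $G_1,G_2,\dots$ be non-zero polynomials of $\bR[T_1,\dots,T_d]$.
There exists $t\in B$ such that $G_j(t)\neq 0$ for all $j\ge 1$, such
that $R(t,X)<1$ for all large $X$, and such that
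$\limsup_{X\to\infty}R(t,X)=1$.
\end{proposition}

\begin{proof}
We construct closed boxes $B_0\supseteq B_1\supseteq\cdots$ in $B$, a
rational point $r_j$ in the interior of each $B_j$, and real numbers
$1\le Y_0<Y_1<\cdots$ with the following properties.
\begin{itemize}
\item[(a)] We have $R(t,X)<1$ whenever $t\in B_j$ and $Y_0\le X\le Y_j$.
\item[(b)] We have $M_{Y_j}(r_j)<1/2$.
\item[(c)] If $j\ge 1$, then $G_j$ has no zero in $B_j$, and there
exists $X_j\in[Y_{j-1},Y_j-1]$ such that $R(t,X_j)>1-2^{-j}$ for all
$t\in B_j$.
\end{itemize}
Then $Y_j$ tends to infinity, and any point of $\bigcap_jB_j$ is as
required.

To begin, take any $r_0\in B\cap\bQ^d$. As it lies on a grid segment,
Lemma \ref{construction:lemma} (ii) provides $Y_0$ for which (b) holds.
Then (a) holds for a sufficiently small box $B_0$ around $r_0$.

Let $j\ge 1$, and suppose that $B_{j-1}$, $r_{j-1}$ and $Y_{j-1}$ have
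been constructed. Write $M=M_{Y_{j-1}}$, and let $\Omega$ be the
interior of $B_{j-1}$. By Lemma \ref{construction:lemma} (iv), there is
a rational point $r'\in\Omega$ with $M(r')>1$. Changing one coordinate
at a time, we join $r_{j-1}$ to $r'$ by a path in $\Omega$ made of at
most $d$ grid segments. The function $M$ is continuous along this path,
by Lemma \ref{construction:lemma} (iii). It is less than $1/2$ at one
end and greater than $1$ at the other. As rational points are dense in
the path, one of them, say $s=(s_1,\dots,s_d)$, satisfies
\begin{equation}
\label{construction:eq}
 s\in\Omega\cap\bQ^d\et 1-2^{-j}<M(s)<1.
\end{equation}

Next we move $s$ off the zero set of $G_j$, by modifying its
coordinates one after the other. Suppose that
$G_j(s_1,\dots,s_{i-1},T_i,\dots,T_d)$ is a non-zero polynomial for
some $i$ with $1\le i\le d$, as is the case for $i=1$. It remains
non-zero when $T_i$ is given any real value outside a finite set. On
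the other hand, by Lemma \ref{construction:lemma} (iii), the condition
\eqref{construction:eq} is preserved when $s_i$ is replaced by a
sufficiently close rational number. So we can modify $s_i$ in such a
way that \eqref{construction:eq} still holds and that
$G_j(s_1,\dots,s_i,T_{i+1},\dots,T_d)\neq 0$. After $d$ such steps, we
reach a point $r_j$ which satisfies \eqref{construction:eq} and
$G_j(r_j)\neq 0$.

Now choose $X_j\ge Y_{j-1}$ with $R(r_j,X_j)>1-2^{-j}$. Then use
Lemma \ref{construction:lemma} (ii) to choose $Y_j\ge X_j+1$ for which
(b) holds. Since $M(r_j)<1$, Lemma \ref{construction:lemma} (i)
provides a closed box $B_j\subset\Omega$, with $r_j$ in its interior,
on which (c) holds and on which $R(\,\cdot\,,X)<1$ for all
$X\in[Y_{j-1},Y_j]$. For $X\in[Y_0,Y_{j-1}]$, the last inequality
follows from the inclusion $B_j\subseteq B_{j-1}$. So (a) holds as
well, and the induction is complete.
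\end{proof}

\begin{proof}[Proof of Theorem \ref{results:thm} (iii)]
Let $A$ be any countable subset of $B$. Apply
Proposition \ref{construction:prop} to a sequence $(G_j)_{j\ge 1}$
which includes all non-zero polynomials of $\bQ[T_1,\dots,T_d]$, as
well as $T_1-a_1$ for each $(a_1,\dots,a_d)\in A$. The resulting point
$t$ lies outside $A$. By Lemma \ref{param:lemma2}, the point
$\xi=\theta(t)$ belongs to $\Zli$, and it has the two approximation
properties required in the theorem. Since $\theta$ is injective and $A$
is arbitrary, the set of such points $\xi$ is uncountable.
\end{proof}

\end{document}
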